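# Powers of the Weyl tensor and $d=4$ supergravity with a cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study which polynomials in the four-dimensional Weyl tensor can be supersymmetrized in pure supergravity. We show that the usual chirality obstruction is lifted, from quartic order on, by a negative cosmological constant.

We construct off-shell ${\cal N}=1$ and ${\cal N}=2$ invariants for ${\cal W}_+^4+{\cal W}_-^4$ and all its higher-order analogues. They need no matter multiplets and leave supersymmetry unbroken. This leads to a complete classification: in these anti-de Sitter theories a Weyl polynomial can be supersymmetrized if and only if it has no cubic term.

We also compute the corresponding superspace integral at leading order for arbitrary ${\cal N}\le 8$, and find that ${\cal W}_+^4$ occurs in an on-shell invariant even in gauged ${\cal N}=8$ supergravity.

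We close with an application to rotating black holes.

## 1 Introduction and plan

Powers of the Weyl tensor appear in string effective actions and as candidate counterterms, and they correct the thermodynamics of black holes. It is therefore useful to know which of them are compatible with supersymmetry.

In $d=4$ there are two parity-even quartic terms. The first, ${\cal W}_+^2{\cal W}_-^2$, has well known ${\cal N}=1,2$ completions [3, 4]. The second, ${\cal W}_+^4+{\cal W}_-^4$, is excluded in Poincaré supergravity by the result of Christensen, Deser, Duff and Grisaru that non-topological invariants vanish on self-dual backgrounds [5].

Moura [1, 2] observed that this argument relies on $R$-symmetry. He obtained the term in ${\cal N}=1$ by adding a chiral multiplet with a linear superpotential and eliminating its auxiliary field. He suggested that matter couplings should also work in ${\cal N}=2$, and argued against a completion in ungauged ${\cal N}=8$. We know of no construction without matter, and of none for ${\cal N}\geq2$; see [6] for a review of the known invariants.

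Here we break $R$-symmetry with the cosmological term instead. Let $C$ be the superfield whose lowest component is ${\cal W}_+$, let $f$ be a scalar polynomial of degree $n\ge3$, and let $L$ be the anti-de Sitter (AdS) radius. Our central result is that the gravitational part of $\int E\,f(C)$ is

$$
\frac{\nu_{\cal N}}{L^{2{\cal N}}}\;c_{\cal N}(n)\int d^4x\,e\,f({\cal W}_+),\qquad
c_{\cal N}(n)=(-1)^{\cal N}\binom{2n+1}{\cal N}\binom{n+{\cal N}-4}{\cal N}.\tag{1.1}
$$

The constant $\nu_{\cal N}\neq0$ depends only on the normalization of the measure. For ${\cal N}=1,2$ the formula is exact on every Einstein background. For higher ${\cal N}$ we prove it on self-dual backgrounds at leading order in the curvature. For all ${\cal N}\le8$, the coefficient vanishes at $n=3$ and at no larger $n$.

The underlying idea is familiar from matter couplings: a full superspace integral of a holomorphic function can contribute in proportion to the gravitino mass [7]. What is new is its use for the Weyl tensor, the formula (1.1), and the resulting classification.

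We begin by stating the problem precisely. We then derive (1.1) directly for ${\cal N}=1$. Next we integrate over AdS superspace for arbitrary ${\cal N}$, and show that the answer receives no nonlinear corrections for ${\cal N}=2$. Combining these invariants with known constructions and known obstructions gives the classification. We end with black holes.

## 2 Weyl polynomials in $d=4$

### 2.1 Statement of the problem

The self-dual Weyl tensor ${\cal W}_+$ is a symmetric spinor ${\cal W}_{ABCD}$. Its scalar polynomials are freely generated by

$$
I={\cal W}^{ABCD}{\cal W}_{ABCD},\qquad J={\cal W}_{AB}{}^{CD}{\cal W}_{CD}{}^{EF}{\cal W}_{EF}{}^{AB}.
$$

In particular ${\cal W}_+^4=I^2$. A real Weyl polynomial without constant term has a unique decomposition

$$
F=f_+(I,J)+\overline{f_+(I,J)}+f_{\rm mix},\tag{2.1}
$$

where each monomial of $f_{\rm mix}$ contains both chiralities.

By an *Einstein configuration* we mean a solution of two-derivative supergravity in which all fields except the metric take their vacuum values. The metric obeys ${\cal R}_{\mu\nu}=\Lambda g_{\mu\nu}$, with $\Lambda=-3/L^2$ or $\Lambda=0$.

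For ${\cal N}=1,2$ we call $F$ *supersymmetrizable* if some local off-shell superinvariant has lagrangian $eF$, up to a total derivative, on every Einstein configuration. This is the relevant notion for a first-order correction to the action. At that order the auxiliary fields take their uncorrected values, and terms proportional to the Einstein equation are removed by field redefinitions.

For a scalar superfield $U$ we define $[U]$, up to total derivatives, by

$$
\int d^4x\,d^{4{\cal N}}\theta\,E\,U=\int d^4x\,e\,[U]\qquad\text{on Einstein configurations.}
$$

A vertical bar denotes the $\theta=0$ component. Throughout, $f$ is a scalar polynomial in ${\cal W}_+$, homogeneous of degree $n\geq3$.

### 2.2 The chiral polynomials are not total derivatives

Let $\tilde f$ be the multilinear form obtained by polarizing $f\ne0$. Fourth powers of spinors span the space of symmetric rank-four spinors, so

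$$
\tilde f(\lambda_1^4,\dots,\lambda_n^4)\neq0\qquad\text{for generic }\lambda_i.\tag{2.2}
$$

Take Poincaré coordinates on AdS, with radial coordinate $z$. The linearized equation $\nabla^{A\dot A}{\cal W}_{ABCD}=0$ is conformally covariant. It therefore has solutions with frame components $z^3\lambda^4e^{ip\cdot x}$, where $p=\lambda\tilde\lambda$.

Superpose $n$ such waves, choosing the $\tilde\lambda_i$ so that the total momentum has only a $z$ component $q$, with ${\rm Im}\,q>0$. The multilinear part of $ef$ then integrates to a nonzero multiple of

$$
\tilde f\int_0^\infty dz\,z^{3n-4}e^{iqz}\;\propto\;\tilde f/q^{3n-3}.\tag{2.3}
$$

On the other hand, the divergence of a covariant vector of order $n$ in ${\cal W}_+$ and its derivatives gives $\partial_z\big(z^{3n-3}P(z)e^{iqz}\big)$, with $P$ a polynomial. This integrates to zero.

Hence no nonzero $f$ is such a divergence. Expression (2.3) is the contribution of $f$ to the $n$-graviton boundary correlator.

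## 3 ${\cal N}=1$ supergravity in superspace

### 3.1 Geometry and field equations

We use old minimal supergravity in the conventions of [8, 9], with capital letters for spinor indices and $\epsilon$ for the chiral density:

$$
S_{SG}=-\frac{3}{\kappa^2}\int d^4x\,d^4\theta\,E+\Big(\frac{\mu}{\kappa^2}\int d^4x\,d^2\theta\,\epsilon+{\rm h.c.}\Big).
$$

The field equations are $G_m=0$ and $R=\mu$, so that $|\mu|=1/L$. The solution to the Bianchi identities ([9], appendix A) then gives

$$
\nabla_A\nabla_B=\tfrac12\varepsilon_{AB}\nabla^2-2\bar\mu M_{AB},\qquad
\{\nabla_A,\nabla_{\dot B}\}=-2i\nabla_{A\dot B},\tag{3.1}
$$

$$
[\nabla_{\dot A},\nabla_{B\dot B}]=-i\varepsilon_{\dot A\dot B}\big(\mu\nabla_B+2W_B{}^{CD}M_{CD}\big),\tag{3.2}
$$

$$
\nabla_{\dot A}W_{ABC}=0,\qquad\nabla^AW_{ABC}=0.\tag{3.3}
$$

Here $M_{AB}\psi_C=\varepsilon_{C(A}\psi_{B)}$, $\varepsilon^{12}=\varepsilon_{21}=1$, $\nabla^2=\nabla^A\nabla_A$ and $\overline\nabla^2=\nabla_{\dot A}\nabla^{\dot A}$.

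The antichiral projector is $-\frac14(\nabla^2-4\overline R)$. Together with the density formula ([9], eq. (2.13)), it gives

$$
[U]=\tfrac1{16}\big(\overline\nabla^2-12\mu\big)\big(\nabla^2-4\bar\mu\big)U\big|.\tag{3.4}
$$

### 3.2 From superspace to $x$-space

Define, off shell, $C_{ABCD}=\nabla_{(A}W_{BCD)}$. On Einstein configurations $C|$ is the Weyl spinor, up to a numerical factor. Our formulas are homogeneous in $C$, so we suppress this factor.

We need the spinor derivatives of $C$ on shell, where (3.3) gives $C_{ABCD}=\nabla_AW_{BCD}$.

First, by (3.1),

$$
\nabla_1C_{1111}=-2\bar\mu M_{11}W_{111}=0,
$$

so the totally symmetric part of $\nabla_EC_{ABCD}$ vanishes. Its trace is $\nabla^A\nabla_BW_{ACD}=\{\nabla^A,\nabla_B\}W_{ACD}$, a multiple of $\bar\mu W_{BCD}$. Thus $\nabla_EC$ is a linear combination of components of $W$ with constant coefficients.

Second, $M_{21}C_{1111}=-2C_{1111}$. Therefore

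$$
0=\nabla_2\nabla_1C_{1111}=\big(\tfrac12\nabla^2+4\bar\mu\big)C_{1111},
$$

and by Lorentz covariance

$$
\nabla^2C=-8\bar\mu\,C.\tag{3.5}
$$

Third, the chirality of $W$ and (3.2) give

$$
\overline\nabla^2C_{ABCD}=-2i\varepsilon^{\dot A\dot B}[\nabla_{\dot A},\nabla_{A\dot B}]W_{BCD}
=4\mu\,C_{ABCD}+8W_A{}^{EF}M_{EF}W_{BCD}.\tag{3.6}
$$

Now take $U=f(C)$. By (3.5) and Euler's identity,

$$
(\nabla^2-4\bar\mu)f(C)=-4\bar\mu(2n+1)f(C)+\text{terms containing an undifferentiated }W.
$$

Since $W$ is chiral and $W|=0$, the last terms do not contribute to (3.4). By (3.6), $\overline\nabla^2f(C)=4n\mu f(C)$ up to fermion bilinears. Hence

$$
[f(C)]=-(2n+1)(n-3)\,|\mu|^2f({\cal W}_+).\tag{3.7}
$$

This is (1.1) with $\nu_1=1$. No expansion in the curvature has been made.

As a check, one can do the two integrations in the opposite order. At order $n$ in the curvature this gives

$$
\Box f-f'\!\cdot\Box{\cal W}_+-(2n+3)(n-1)|\mu|^2f.
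$$

Substituting the linearized wave equation $\Box{\cal W}_+=-6|\mu|^2{\cal W}_+$ reproduces (3.7).

### 3.3 Supersymmetrization of ${\cal W}_+^4+{\cal W}_-^4$

For $n=4$ we obtain the action

$$
S=S_{SG}-\frac{\alpha}{9|\mu|^2}\int d^4x\,d^4\theta\,E\,\Big[\big(C^{ABCD}C_{ABCD}\big)^2+{\rm h.c.}\Big].\tag{3.8}
$$

It is invariant off shell and contains only the supergravity multiplet. To first order in $\alpha$, and up to field redefinitions, its entire bosonic correction is $\alpha e({\cal W}_+^4+{\cal W}_-^4)$. The term is generated by the vacuum value of the scalar auxiliary field of supergravity, whose contribution was set aside in [1, 2].

The correction is quartic in a superfield that vanishes on AdS superspace. That superspace is therefore an exact, fully supersymmetric solution for every $\alpha$, and the linearized field equations around it are unchanged.

The invariant has no flat limit. Its fermionic terms include $\mu^{-1}f''(\nabla_{\dot A}C,\nabla^{\dot A}C)$, with $f=I^2$. This is how it avoids a conflict with [5].

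## 4 AdS superspace for arbitrary ${\cal N}$

Consider a gauged supergravity with ${\cal N}\le8$, expanded around its ${\rm OSp}({\cal N}|4)$ vacuum [10]. Let $C$ be the self-dual Weyl part of the superspace curvature.

Since $C$ vanishes in the vacuum, $\int Ef(C)$ starts at order $n$ in the fields. That order is obtained by inserting the linearized $C$ in the integral over rigid AdS superspace. We compute it using the coset and supertwistor descriptions of this superspace [11]. The calculation is algebraic, so we complexify all groups and set $L=1$.

### 4.1 The measure

The group $G={\rm OSp}({\cal N}|4)$ acts on $\Sigma\oplus\bar\Sigma\oplus\mathbb C^{0|{\cal N}}$, where $\Sigma$ and $\bar\Sigma$ are the two spinor spaces. It preserves the form

$$
\omega(Z,Z')=\varepsilon(u,u')+\varepsilon(\bar u,\bar u')+\eta^a\eta'^a,\qquad Z=(u,\bar u,\eta).
$$

Let $K$ and $\bar K$ be the ${\rm OSp}({\cal N}|2)$ subgroups acting on $\Sigma\oplus\mathbb C^{0|{\cal N}}$ and $\bar\Sigma\oplus\mathbb C^{0|{\cal N}}$. Superfields are functions on $G$. The derivatives $\nabla^a_A$ and $\nabla^a_{\dot A}$ are the odd generators of $K$ and $\bar K$, acting by right translation.

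We first need the invariant measure on even two-planes in $\mathbb C^{r|{\cal N}}$, for $r=2,4$. Represent a plane by the columns of $\binom{\mathbf 1}{X}$, and let $\omega_{12}$ be the value of $\omega$ on those columns. A group element acts as

$$
X\mapsto(\gamma+\delta X)(\alpha+\beta X)^{-1}.
$$

This map has Berezinian $\det(\alpha+\beta X)^{{\cal N}-r}$, and it divides $\omega_{12}$ by $\det(\alpha+\beta X)$. The invariant measure is therefore

$$
dX\;\omega_{12}^{\,{\cal N}-r}.\tag{4.1}
$$

Antichiral superspace is the $G$-orbit of the plane $\bar\Sigma$, which is the case $r=4$. Full superspace fibres over it. The fibre is the $K$-orbit of $\Sigma$, which is the case $r=2$.

For $r=2$ we have $X=(\theta^a_A)$ and $\omega_{12}=1+\theta^2$, where $\theta^2=\sum_a\theta_1^a\theta_2^a$. Let $k(\theta)\in K$ be the exponential of an odd generator that takes $\Sigma$ to this plane. Its block acting on $\Sigma$ is a multiple of the identity, and invariance of $\omega$ fixes the multiple:

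$$
k(\theta)\,u=(1+\theta^2)^{-1/2}(u,\theta u),\qquad u\in\Sigma.\tag{4.2}
$$

Define $\bar k(\bar\theta)\in\bar K$ in the same way.

For $r=4$ we have $X=(x,\bar\theta)$. Forgetting $\bar\theta$ is an ${\rm Sp}(4)$-equivariant projection to spacetime. The planes above $x=0$ are $\bar k(\bar\theta)\bar\Sigma$, and they have $\omega_{12}=1+\bar\theta^2$.

The invariant measure on full superspace is unique up to a constant. If $g_x\in{\rm Sp}(4)$ represents the point $x$, we conclude that

$$
\int E\,U=\nu_{\cal N}\int d^4x\,e\int d^{2{\cal N}}\bar\theta\,(1+\bar\theta^2)^{{\cal N}-4}\int d^{2{\cal N}}\theta\,(1+\theta^2)^{{\cal N}-2}\;U\big(g_x\bar k(\bar\theta)k(\theta)\big).\tag{4.3}
$$

We normalize the odd integrals so that $\int d^{2{\cal N}}\theta\,(1+\theta^2)^s=\binom s{\cal N}$.

### 4.2 The Weyl superfield

The covariant linearized on-shell fields are the field strengths of spin $s\le2$ and their symmetrized derivatives. They lie in the Lorentz representations $(s+\frac l2,\frac l2)$ and $(\frac l2,s+\frac l2)$, with $l\geq0$. There is no field of type $(\frac52,0)$, and $C$ is the only one of type $(2,0)$. Hence

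$$
\nabla^a_{(A}C_{BCDE)}=0,\qquad\nabla^a_{\dot A}\nabla^{b\dot A}C=\sigma\,\delta^{ab}C\tag{4.4}
$$

for some constant $\sigma$. The part antisymmetric in $a,b$ is an ${\rm SO}({\cal N})$ generator, which annihilates $C$.

We now show that, on a linearized configuration in which only ${\cal W}_+$ is nonzero,

$$
C\big(g_x\bar k(\bar\theta)k(\theta)\big)=\frac{1+\bar\theta^2}{(1+\theta^2)^2}\;{\cal W}_+(x).\tag{4.5}
$$

On such a configuration the only nonzero fields are $\nabla^l{\cal W}_+$, of type $(2+\frac l2,\frac l2)$.

*Dependence on $\theta$.* By (4.4), $C_{1111}$ is a highest weight vector for $K$ and an ${\rm SO}({\cal N})$ singlet. So $kC$ consists of a part linear in the components of $C$, plus fields of undotted spin less than 2. The latter drop out of (4.5), because $\bar K$ preserves undotted spin.

The spin-2 part is determined by the highest weight relations alone, as one sees by commuting raising operators to the right. We may therefore compute it in any representation with the same highest weight. We use the one generated by the tensors $u^{\otimes4}$, with $u\in\Sigma$. There (4.2) gives the factor $(1+\theta^2)^{-2}$.

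*Dependence on $\bar\theta$.* Every field in $\bar kC$ has undotted spin 2, so only the dotted singlet part contributes to (4.5).

Consider any vector $v$ that is invariant under the even subgroup of $\bar K$, is not invariant under all of $\bar K$, and obeys the second relation in (4.4). The components of $C$ are such vectors, since $\nabla_{\dot A}^aC$ is the derivative of the gravitino curl.

For fixed $a$, the $\nabla^a_{\dot A}$ obey the ${\cal N}=1$ algebra. The projector identity $\nabla_{\dot A}(\overline\nabla^2-4\mu)v=0$ then forces $\sigma=4\mu$, the same value for every such $v$. Moreover, all dotted singlet products of odd generators reduce, using the algebra, to polynomials in $\nabla^a_{\dot A}\nabla^{b\dot A}$. The singlet part of $\bar kv$ is thus a multiple of $v$ that does not depend on the choice of $v$.

Take for $v$ the product of the ${\cal N}$ odd basis vectors in the graded symmetric power ${\rm Sym}^{\cal N}(\bar\Sigma\oplus\mathbb C^{0|{\cal N}})$. It is the only dotted singlet in that space, so it obeys the required relation. The multiple is then $\det\bar k_{oo}$, the determinant of the odd-odd block of $\bar k$.

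The matrices $\bar k$ and $\bar k^{-1}=\bar k(-\bar\theta)$ have the same diagonal blocks. Therefore

$$
1={\rm sdet}\,\bar k=\det\bar k_{ee}\,\det(\bar k^{-1})_{oo}=(1+\bar\theta^2)^{-1}\det\bar k_{oo}.
$$

This completes the proof of (4.5).

### 4.3 ${\cal W}_+^4$ in extended supergravity

Inserting (4.5) in (4.3), the odd integrals of $f(C)$ give the factor

$$
\binom{n+{\cal N}-4}{\cal N}\binom{{\cal N}-2-2n}{\cal N}=c_{\cal N}(n).\tag{4.6}
$$

This proves (1.1) on self-dual configurations at order $n$. For ${\cal N}=1$ it agrees with (3.7).

For ${\cal N}\ge3$, the integral $\int Ef(C)$ is a nonlinear on-shell invariant. Its real and imaginary parts are separately invariant. For $n\geq4$, at least one of them is nonzero on self-dual configurations. In particular $c_8(4)=9$, so ${\cal W}_+^4$ occurs in an invariant of gauged ${\cal N}=8$ supergravity.

The vanishing theorem of [5] thus fails in all these gauged theories. For ${\cal N}\geq3$ we do not exclude accompanying terms that contain ${\cal W}_-$ or are of higher order in the curvature. For ${\cal N}=2$ we now show that there are none.

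## 5 ${\cal N}=2$ supergravity in superspace

### 5.1 Geometry and field equations

We use the off-shell formulation with vector and tensor compensators, which admits a cosmological term [12]. Its Weyl superfield $W_{AB}$ is chiral. We define $C_{ABCD}$ off shell as the totally symmetric part of $\nabla^i_{A}\nabla_{Bi}W_{CD}$, normalized so that $C|={\cal W}_+$ on Einstein configurations. Then $\int Ef(C)$ is an off-shell invariant.

The field equations make the torsion $S^{ij}$ covariantly constant, with $\frac12S^{ij}\bar S_{ij}=L^{-2}$. They set all other dimension-one torsions, except $W_{AB}$ and its conjugate, to zero. (The derivation in section 2.3 of the second paper of [12] acts only on the Lorentz-scalar compensators, so it holds also for $W_{AB}\ne0$.)

With indices and numerical factors suppressed, the algebra of [9], appendix B, becomes

$$
\{\nabla_A,\nabla_B\}\sim S\,(M+T)+\overline W\,\overline M,\qquad\{\nabla_A,\nabla_{\dot B}\}\sim\nabla_m,\tag{5.1}
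$$

$$
[\nabla_m,\nabla_{\dot A}]\sim(\bar S+W)\nabla_B+(\nabla_BW)M,\qquad\nabla^{Ai}W_{AB}=0,\tag{5.2}
$$

where $T$ denotes the SU(2) generators. Equations (3.11)–(3.13) of [9] give $[U]=\bar P\Delta U|$, with

$$
\Delta=\tfrac1{48}\big(\nabla^{ij}+4S^{ij}\big)\nabla_{ij},\qquad
\bar P=\bar\Delta+\tfrac12\bar S^{ij}\overline\nabla_{ij}+3\bar S^{ij}\bar S_{ij},\tag{5.3}
$$

and $\nabla_{ij}=\nabla^A_{(i}\nabla_{j)A}$. These operators have the same form as in rigid AdS superspace.

### 5.2 From superspace to $x$-space

We first apply $\Delta$. The term $\overline W\,\overline M$ in (5.1) annihilates superfields that have only undotted indices. So the undotted derivatives of $W$ obey exactly the same relations as in the linearized theory.

Explicitly, $\nabla^i_AW_{BC}$ is totally symmetric by (5.2). Modulo anticommutators, each further derivative is symmetric in spinor indices and antisymmetric in SU(2) indices. Two derivatives therefore give $C$ and $W$, and three give nothing new. Hence $\Delta f(C)$ is a polynomial in $W$, $\nabla_AW$ and $C$, identical to the one in the linearized theory.

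We next apply $\bar P$. Let $V_k$ be the span of the superfields obtained from $W$ by at most $k$ derivatives, each of type $\nabla_A$ or $\nabla_m$. Commute a dotted derivative to the right until it annihilates $W$. By (5.1) and (5.2),

$$
\nabla_{\dot A}V_0=0,\qquad\nabla_{\dot A}V_1\subset V_1+V_0V_1,\qquad\nabla_{\dot A}V_2\subset V_2+V_0V_2+V_1V_1.\tag{5.4}
$$

Let ${\cal I}$ be the ideal generated by $V_1$. It has three properties:

- It is preserved by dotted derivatives.
- It contains all the nonlinear terms in (5.4).
- Its elements vanish at $\theta=0$ on Einstein configurations, because $V_1|$ consists of the graviphoton field strength, its derivative and the gravitino curl.

So $\bar P\Delta f(C)|$ can be computed with the linear terms of (5.4) alone. The only nonzero field in $V_2|$ is ${\cal W}_+$. The result is therefore a polynomial of degree $n$ in ${\cal W}_+$, with no derivatives, and it is the same as in the linearized theory.

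By section 4, this polynomial equals the integrand of (1.1) up to a total derivative on linearized solutions. By section 2.2, the two polynomials are equal. Thus, on every Einstein configuration,

$$
[f(C)]=\frac{\nu_2}{2L^4}\;n(2n+1)(n-2)(n-3)\,f({\cal W}_+).\tag{5.5}
$$

The factor $(n-2)(n-3)$ can be checked against (5.3). In these conventions the second relation in (4.4) reads $\overline\nabla_{ij}C=-4\bar S_{ij}C$. Acting on $f(C)$, the three terms of $\bar P$ then contribute $n(n-1)$, $-4n$ and $6$, in units of $\frac12\bar S^{ij}\bar S_{ij}$.

Taking $f=I^2$ gives the off-shell ${\cal N}=2$ supersymmetrization of ${\cal W}_+^4+{\cal W}_-^4$. As in section 3.3, the supersymmetric vacuum and the linearized field equations are unchanged.

## 6 ${\cal N}=1,2$ supersymmetrization of general Weyl polynomials

### 6.1 Quadratic and mixed terms

These terms need only a routine extension of the constructions in [3, 4], valid for both $\Lambda=0$ and $\Lambda<0$. Define

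$$
Z_{ABCD}=W_{(AB}{}^EW_{CD)E}\quad({\cal N}=1),\qquad Z_{ABCD}=W_{(AB}W_{CD)}\quad({\cal N}=2),
$$

and set $U_I=W^2$ and $U_J=C^{ABCD}Z_{ABCD}$.

Consider $U_X\overline{U_Y}\,h(C,\overline C)$, where $X,Y\in\{I,J\}$ and $h$ is any scalar polynomial. In the component formula, each explicit $W$ must receive ${\cal N}$ undotted derivatives. Otherwise the term lies in ${\cal I}$, which for ${\cal N}=1$ we take to be the ideal generated by $W$. Likewise each explicit $\overline W$ must receive ${\cal N}$ dotted derivatives. This uses up all the available derivatives.

We may therefore compute as in flat superspace, with

$$
W_{ABC}\propto\theta^D{\cal W}_{ABCD}\qquad\text{or}\qquad W_{AB}\propto\theta^{Ci}\theta_i^D{\cal W}_{ABCD}.
$$

In both cases $W^2\propto\theta^{2{\cal N}}I$ and $Z_{ABCD}\propto\theta^{2{\cal N}}{\cal W}_{(AB}{}^{EF}{\cal W}_{CD)EF}$, with nonzero factors. Hence

$$
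\big[U_X\overline{U_Y}\,h\big]\propto X\,\overline Y\,h({\cal W}_+,{\cal W}_-).\tag{6.1}
$$

Every mixed monomial has this form, including those with unequal powers of ${\cal W}_+$ and ${\cal W}_-$. In the same way, the chiral integral of $W^2$ gives $I$, with any complex coefficient.

### 6.2 The obstructions

The necessary conditions follow from known results.

*The case $\Lambda=0$.* The supersymmetric Ward identities state that amplitudes of gravitons of equal helicity, all incoming, vanish [13]. Suppose $F$ is supersymmetrizable, and subtract the invariants of section 6.1. Let $f$ be the lowest-degree part of what remains of $f_+$.

At first order in the correction, the $n$-graviton amplitude with equal helicities is $\tilde f(\lambda_1^4,\dots,\lambda_n^4)$. For complex momenta and $n\ge3$, momentum conservation does not restrict the $\lambda_i$. So (2.2) forces $f=0$, in agreement with [5].

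*The case $\Lambda<0$.* By (3.7), (5.5) and section 6.1, we can subtract every term except $aJ+\bar a\bar J$. Suppose this remainder is supersymmetrizable, and add its completion to the action with a small coefficient.

The off-shell supersymmetry transformations are unchanged. On AdS superspace, the new sources in the field equations are invariant under ${\rm OSp}({\cal N}|4)$. They are therefore constants, and are absorbed by constant rescalings of the compensators. The vacuum stays supersymmetric, and the tree-level boundary correlators obey the three-dimensional superconformal Ward identities.

We now use two published results:

1. The Einstein term, $J+\bar J$ and $i(J-\bar J)$ produce three linearly independent structures in the stress tensor three-point function [14].
2. In three dimensions, ${\cal N}=1$ superconformal symmetry and conservation fix the supercurrent three-point function up to an overall constant [15].

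The unique supersymmetric structure is realized by uncorrected supergravity, so its stress tensor component is the Einstein structure. Hence $a=0$. This independently confirms the zero of (1.1) at $n=3$.

### 6.3 The classification

We have shown the following. *In pure ${\cal N}=1$ or ${\cal N}=2$ supergravity, the polynomial (2.1) is supersymmetrizable*

- *for $\Lambda=0$, if and only if $f_+$ is a multiple of $I$;*
- *for $\Lambda<0$, if and only if it has no term cubic in the Weyl tensor.*

## 7 Application to black holes

At first order, the correction to the Gibbs free energy at fixed temperature and angular velocity is found by evaluating the new term on the uncorrected solution [16]. A neutral black hole is an Einstein configuration, and our quartic invariants do not change the AdS radius. The results above are therefore all that is needed, for both ${\cal N}=1$ and ${\cal N}=2$.

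Take the Kerr–AdS solution with mass parameter $m$, rotation parameter $a$ and horizon radius $r_+$. With $x=\cos\vartheta$ and $\Xi=1-a^2/L^2$, and in the Newman–Penrose normalization of the Weyl spinor,

$$
e=\frac{r^2+a^2x^2}{\Xi},\qquad I=\frac{6m^2}{(r-iax)^6}.
$$

The correction $\alpha({\cal W}_+^4+{\cal W}_-^4)$ then gives

$$
\delta G=-\frac{144\pi\alpha m^4}{\Xi}\int_{r_+}^\infty\!dr\int_{-1}^1\!dx\,\frac{r+iax}{(r-iax)^{11}}
=-\frac{16\pi\alpha m^4}{5\,\Xi}\,\frac{{\rm Im}\,(r_++ia)^{10}}{a\,(r_+^2+a^2)^9}.
$$

The entropy at fixed mass and angular momentum changes by $-\delta G/T$. This shift changes sign at $a/r_+=\tan(\pi/10)$. By contrast, the shift due to ${\cal W}_+^2{\cal W}_-^2=|I|^2$ has a fixed sign, so rotation distinguishes the two invariants.

## 8 Summary and discussion

We supersymmetrized ${\cal W}_+^4+{\cal W}_-^4$, and every chiral Weyl polynomial of higher degree, in pure off-shell ${\cal N}=1$ and ${\cal N}=2$ supergravity with a cosmological term. No matter multiplet is needed, and the vacuum keeps all its supersymmetry. Of the infinitely many Weyl polynomials forbidden in flat space, only the cubic ones remain forbidden in AdS.

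For ${\cal N}\geq3$ our result is weaker. The invariants are on shell, and we determined only their leading part on self-dual backgrounds. This suffices to show that the chirality theorem does not survive gauging, even in ${\cal N}=8$. Whether their other gravitational terms can all be cancelled remains open.

The construction needs $\Lambda<0$, so it does not apply to toroidal compactifications. That restriction cannot be avoided: in any supersymmetric Minkowski vacuum, with or without matter, the Ward identities [13] forbid the amplitude that ${\cal W}_+^4$ would produce. In supersymmetric AdS compactifications the term is allowed, and it would be interesting to compute its coefficient there.

## References

[1] F. Moura, *Higher-order string effective actions and off-shell $d=4$ supergravity*, arXiv:0801.4058.

[2] F. Moura, JHEP **0706** (2007) 052 [hep-th/0703026]; Phys. Rev. **D77** (2008) 125011 [arXiv:0708.3097].

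[3] S. Deser, J. H. Kay, K. S. Stelle, Phys. Rev. Lett. **38** (1977) 527; S. Deser, J. H. Kay, Phys. Lett. **B76** (1978) 400.

[4] F. Moura, JHEP **0208** (2002) 038 [hep-th/0206119]; JHEP **0307** (2003) 057 [hep-th/0212271].

[5] S. Christensen, S. Deser, M. Duff, M. Grisaru, Phys. Lett. **B84** (1979) 411.

[6] M. Ozkan, Y. Pang, E. Sezgin, *Higher derivative supergravities in diverse dimensions*, arXiv:2401.08945.

[7] G. F. Giudice, A. Masiero, Phys. Lett. **B206** (1988) 480; G. Festuccia, N. Seiberg, arXiv:1105.0689.

[8] I. L. Buchbinder, S. M. Kuzenko, *Ideas and Methods of Supersymmetry and Supergravity* (IOP, Bristol, 1998).

[9] S. J. Gates Jr., S. M. Kuzenko, G. Tartaglino-Mazzucchelli, *Chiral supergravity actions and superforms*, arXiv:0909.3918. The ${\cal N}=2$ projector and density formula given there are originally due to M. Müller.

[10] B. de Wit, H. Nicolai, Nucl. Phys. **B208** (1982) 323; P. Howe, H. Nicolai, Phys. Lett. **B109** (1982) 269.

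[11] E. A. Ivanov, A. S. Sorin, J. Phys. **A13** (1980) 1159; S. M. Kuzenko, G. Tartaglino-Mazzucchelli, arXiv:2108.03907; N. E. Koning, S. M. Kuzenko, E. S. N. Raptakis, arXiv:2308.04135.

[12] B. de Wit, R. Philippe, A. Van Proeyen, Nucl. Phys. **B219** (1983) 143; D. Butter, S. M. Kuzenko, arXiv:1104.2153.

[13] M. T. Grisaru, H. N. Pendleton, P. van Nieuwenhuizen, Phys. Rev. **D15** (1977) 996; M. T. Grisaru, H. N. Pendleton, Nucl. Phys. **B124** (1977) 81; M. T. Grisaru, Phys. Lett. **B66** (1977) 75.

[14] J. M. Maldacena, G. L. Pimentel, JHEP **1109** (2011) 045 [arXiv:1104.2846].

[15] E. I. Buchbinder, S. M. Kuzenko, I. B. Samsonov, JHEP **1506** (2015) 138 [arXiv:1503.04961].

[16] H. S. Reall, J. E. Santos, arXiv:1901.11535. For Kerr–AdS up to cubic order see W. Guo, X. Guo, X. Lan, H. Zhang, W. Zhang, arXiv:2504.21724.
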